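\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem*{ThA}{Theorem (A)}
\newtheorem*{ThB}{Theorem (B)}
\theoremstyle{definition}
\newtheorem{Par}[Prop]{}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ger}{\mathfrak}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dom}{dom}

\title{A short proof of Chevalley's restriction theorem\\ for reductive symmetric superpairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alldridge, Hilgert and Zirnbauer described the image of the restriction map $S(\ger p^*)^{\ger k}\to S(\ger a^*)^W$ for a reductive symmetric superpair of even type. We give a short, classification-free proof of their theorem. Every $W$-invariant polynomial extends to a rational invariant, by the exponential of a single nilpotent vector field. The poles of this extension are visible in rank one, where it is an explicit finite sum.

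The proof also shows that the multiplicities of proportional isotropic roots, if there are any, have to be added up. We give an example in which the original statement fails without this correction.
\end{abstract}

\section{Introduction}

Symmetric superspaces arise as the target spaces of the $\sigma$-models of random matrix theory \cite{Zir}. Their harmonic analysis rests on the super version of Chevalley's restriction theorem, due to Alldridge, Hilgert and Zirnbauer \cite{AHZ}. In particular, the Harish-Chandra isomorphisms of \cite{All} and \cite{RSSS} both take this theorem as input. The purpose of this note is to give a short proof of it.

The setting is that of \cite{AHZ}. Let $\ger g=\ger g_0\oplus\ger g_1$ be a finite-dimensional complex Lie superalgebra with $\ger g_0$ reductive in $\ger g$, and let $b$ be a non-degenerate even invariant supersymmetric form on $\ger g$. Let $\theta$ be an involutive automorphism preserving $b$, with eigenspace decomposition $\ger g=\ger k\oplus\ger p$. We suppose that the pair has \emph{even type}: there is a subspace $\ger a\subset\ger p_0$ which consists of semi-simple elements and equals its centraliser in $\ger p$. (The further assumption of \cite{AHZ}, that the centre of $\ger g$ be even, will not be needed.)

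Let $\Sigma_j$ be the set of roots of $\ger a$ in $\ger g_j$, with multiplicities $m_{j,\lambda}$, and let $W$ be the Weyl group of $\Sigma_0$. Write $\bar\Sigma_1^+$ for the set of positive $\lambda\in\Sigma_1$ with $\lambda,2\lambda\notin\Sigma_0$. For a root $\lambda$, define $A_\lambda\in\ger a$ by $b(A_\lambda,\cdot)=\lambda$, and put
\[
  D_\lambda=\lambda^{-1}\partial(A_\lambda)\ ,\qquad
  n_\lambda=\tfrac12\sum\nolimits_{\mu\in\Sigma_1^+\cap\,\C\lambda}m_{1,\mu}\ .
\]
Thus $2n_\lambda$ is the dimension of the centraliser of $\ker\lambda$ in $\ger p_1$. Let $\mathcal R_\lambda$ be the space of radial parts of the constant coefficient operators on this centraliser (see \ref{par:radial}). The \emph{domain} $\dom D$ of a differential operator $D$ on $\ger a$ with rational coefficients is the set of polynomials $r$ for which $Dr$ is a polynomial.

\begin{ThA}
The restriction map $S(\ger p^*)^{\ger k}\to S(\ger a^*)$ is injective. Its image $I(\ger a^*)$ consists of the $W$-invariant polynomials which belong to $\dom D$ for all $D\in\mathcal R_\lambda$ and all $\lambda\in\bar\Sigma_1^+$. The space $\mathcal R_\lambda$ is spanned by the powers $D_\lambda^k$, $0\leqslant k\leqslant n_\lambda$.
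\end{ThA}

These conditions take two different forms, according to whether or not $\lambda$ is \emph{isotropic}, \emph{i.e.}\ $\lambda(A_\lambda)=0$.

\begin{ThB}
A polynomial $r\in S(\ger a^*)^W$ lies in $I(\ger a^*)$ if and only if, for every $\lambda\in\bar\Sigma_1^+$,
\begin{align*}
  \lambda^k\text{ divides }\partial(A_\lambda)^kr\quad&\text{for }1\leqslant k\leqslant n_\lambda&&\text{if }\lambda(A_\lambda)=0\ ,\\
  \partial(A_\lambda)^kr|_{\ker\lambda}=0\quad&\text{for odd }k\leqslant m_{1,\lambda}-1&&\text{if }\lambda(A_\lambda)\neq0\ .
\end{align*}
\end{ThB}

In \cite{AHZ}, each root is treated separately, so that $\frac12m_{1,\lambda}$ appears in place of $n_\lambda$. This makes no difference unless two distinct positive isotropic roots are proportional (Remark \ref{rem:compare}). That case occurs in none of the examples of \cite{AHZ}, and it is tacitly excluded in the proof given there. The hypotheses do allow it, however, and the statement with $\frac12m_{1,\lambda}$ can then be false (section \ref{sec:prop}). So Theorems (A) and (B) are the theorems of \cite{AHZ}, with the correction that this one case requires.

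We turn to earlier work. For pairs of group type coming from contragredient superalgebras, the result goes back to Sergeev \cite{Ser}, Kac \cite{Kac84} and Gorelik \cite{Gor}. For general pairs we know of two proofs. The original one builds radial parts from a twisted action on $S(\ger p)$ and uses them to construct the extension. It then computes them by a recursion leading to Bessel polynomials, and finds their domains by means of binomial identities. The second, by Reif, Sahi and Serganova \cite{RSS}, treats Kac--Moody superalgebras. It verifies surjectivity for five infinite families and five exceptional cases, using Sergeev's theorem and explicit generators.

The proof below needs neither the classification nor these computations. Apart from Nakayama's lemma and Krull's intersection theorem, it quotes only the classical, purely even theory. It rests on two formulae. If $q$ is the classical extension of $r\in S(\ger a^*)^W$ to $\ger p_0$, then the invariant rational extension of $r$ to $\ger p$ is $e^{X/2}q$, for an explicit nilpotent vector field $X$. On the centraliser of $\ker\lambda$, this function equals $e^{\omega D_\lambda/2}r$, where $\omega$ is the quadratic form of $b$ in the directions normal to $\ger a$.

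Several ingredients have precedents. In the group case, the existence of rational extensions is due to Berezin \cite{Ber} and Kac \cite{Kac77}; in general, they are constructed in \cite[\S3.2]{AHZ}. Reduction to rank one figures in \cite{Ser} and \cite{AHZ}, and testing regularity in codimension one is a familiar device, \emph{cf.}\ \cite{LR}. Our slice lemma is Harish-Chandra's method of radial components; for polynomials, its first half is \cite[Proposition 1.1]{Ser}. The rank one formula is written out for isotropic roots of small multiplicity in \cite[Propositions 1.2, 1.3]{Ser}, and the recursion behind it is used in \cite[\S3]{RSS} to prove that the conditions are necessary. We have not found the formula $e^{X/2}q$ in the literature. Our proof of its invariance imitates the use of the Euler field in the Poincar\'e lemma.

Section 2 fixes notation and proves the slice lemma. The extension is constructed in section 3.1, and the two theorems are proved in sections 3.2 and 3.3. Section 4 contains two examples.

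\section{Basic facts and definitions}

\subsection{Restricted roots}

\begin{Par}\label{par:roots}
Since $\ger g_0$ is reductive in $\ger g$, the action of $\ger a$ on $\ger g$ is diagonalisable. Let $\Sigma=\Sigma_0\cup\Sigma_1$ be the set of non-zero weights, and choose $\Sigma^+$ so that $\Sigma$ is the disjoint union of $\pm\Sigma^+$. The weight spaces satisfy $\theta\ger g^\lambda=\ger g^{-\lambda}$, and $b(\ger g^\lambda,\ger g^\mu)=0$ unless $\lambda+\mu=0$. Hence there is an orthogonal decomposition
\[
  \ger p=\ger a\oplus\bigoplus\nolimits_{\lambda\in\Sigma^+}\ger p^\lambda\ ,\qquad
  \ger p^\lambda=\ger p\cap(\ger g^\lambda\oplus\ger g^{-\lambda})\ ,
\]
with non-degenerate summands. In particular, $A_\lambda$ is well defined, and $\ger p_1^\lambda$ is a symplectic space of dimension $m_{1,\lambda}$. For $\lambda\in\Sigma$, put
\[
  \ger q^\lambda=\bigoplus\nolimits_{\mu\in\Sigma^+\cap\,\C\lambda}\ger p^\mu\ ,\qquad
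  \ger s^\lambda=\ger a\oplus\ger q^\lambda=\ger z_{\ger p}(\ker\lambda)\ ,\qquad
  \ger l^\lambda=\ger z_{\ger k}(\ker\lambda)\ ,
\]
where $\ger z$ denotes centralisers. Then $\ger l^\lambda$ acts on $\ger s^\lambda$, and $\dim\ger q_1^\lambda=2n_\lambda$. As in \cite{RSS}, call $\lambda$ \emph{singular} if no multiple of $\lambda$ lies in $\Sigma_0$, \emph{i.e.}\ if $\ger q^\lambda$ is purely odd. Every positive singular root belongs to $\bar\Sigma_1^+$.

For $h\in\ger a$, the operator $(\ad h)^2$ acts on $\ger p^\mu$ by the scalar $\mu(h)^2$. Therefore,
\begin{align}
  \ger p=\ger a+[h,\ger k]\ ,\quad\ger s^\lambda=\ger a+[h,\ger l^\lambda]\qquad&\text{if no root vanishes at }h\ ,\label{eq:reg}\\
  \ger p=\ger s^\lambda+[h,\ger k]\qquad&\text{if no root outside $\C\lambda$ vanishes at }h\ .\label{eq:subreg}
\end{align}
\end{Par}

\begin{Par}\label{par:even}
We shall use the classical restriction theorem for the reductive symmetric pair $(\ger g_0,\ger k_0)$, see \cite{KR} or \cite[Chapter II, \S5]{Hel}: \emph{restriction is an isomorphism $\C[\ger p_0]^{\ger k_0}\to\C[\ger a]^W$, where $W$ is the finite group generated by the reflections in the roots of $\Sigma_0$.}

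In particular, $W$ preserves $b|_{\ger a}$. If $\lambda$ is not singular, then $W$ contains a reflection in $\ker\lambda$. Its $(-1)$-eigenline is orthogonal to $\ker\lambda$, so it equals $\C A_\lambda$. Hence $\lambda(A_\lambda)\neq0$, and with respect to $\ger a=\ker\lambda\oplus\C A_\lambda$,
\begin{equation}\label{eq:evenness}
  \C[\ger a]^W\subset\C[\ker\lambda][\lambda^2]\qquad\text{if $\lambda$ is not singular.}
\end{equation}
\end{Par}

\subsection{Invariant functions and slices}

\begin{Par}
Let $\ger l\subset\ger k$ be a subalgebra and $V\subset\ger p$ an $\ger l$-stable subspace, both graded. Put $\C[V]=S(V^*)=\C[V_0]\otimes\bigwedge V_1^*$. For $v\in V$ and $y\in\ger l$, define superderivations $\partial(v)$ and $L_y$ of $\C[V]$ by
\[
  \partial(v)\eta=\eta(v)\ ,\qquad L_y\eta=\eta([\,\cdot\,,y])\qquad(\eta\in V^*)\ ,
\]
and extend $\partial$ multiplicatively to $S(V)$. Then $L$ is the coadjoint action of $\ger l$, with the sign convention of \cite{AHZ}. We have $[L_y,L_{y'}]=L_{[y,y']}$ and $[\partial(v),L_y]=\partial([v,y])$, and the value of the vector field $L_y$ at $h\in V_0$ is $\partial([h,y])$.

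A \emph{rational function} on $V$ is an element $F$ of $\C(V_0)\otimes\bigwedge V_1^*$. Its \emph{denominator} is the least common denominator $e\in\C[V_0]$ of its coefficients. It is \emph{regular} at $h$ if $e(h)\neq0$, and it can be restricted to a graded subspace $\ger s$ if $e|_{\ger s_0}\neq0$.
\end{Par}

\begin{Lem}\label{lem:slice}
Let $\ger s\subset V$ be a graded subspace and $h\in\ger s_0$, with $V=\ger s+[h,\ger l]$. Let $F$ be an $\ger l$-invariant rational function on $V$ which can be restricted to $\ger s$.
\begin{enumerate}
\item[\textup{(i)}] If $F|_{\ger s}=0$, then $F=0$.
\item[\textup{(ii)}] If $F|_{\ger s}$ is a polynomial, then $F$ is regular at $h$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mathcal O$ be the local ring of functions regular at $h$. By Nakayama's lemma, every $\partial(v)$, $v\in V$, is an $\mathcal O$-linear combination of the $L_y$, $y\in\ger l$, and the $\partial(s)$, $s\in\ger s$. Let $M_j$ be the $\mathcal O$-span of the derivatives $\partial(d)F$ of order $\leqslant j$. For such a derivative, $L_y\partial(d)F=[L_y,\partial(d)]F$ lies in $M_j$. Hence $M_{j+1}\subset M_j+\mathcal O\,\partial(\ger s)M_j$. By induction, every derivative of $F$ is an $\mathcal O$-linear combination of the $\partial(d)F$ with $d\in S(\ger s)$. Its restriction to $\ger s$ is therefore zero in case (i), and regular at $h$ in case (ii).

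Now let $g/e\in\C(V_0)$ be a coefficient of $F$, where $e$ is the denominator of $F$. Expand it as a Taylor series in coordinates transverse to $\ger s_0$. In case (i), all Taylor coefficients vanish, so $g=0$. In case (ii), they are all regular at $h$, so $e$ divides $g$ in the ring of formal power series at $h$. By Krull's intersection theorem, $e$ divides $g$ in the local ring of $V_0$ at $h$.
\end{proof}

\section{The restriction theorem}

\subsection{The vector field $X$}

\begin{Par}
For $x\in\ger p_0$, put $\Pi(x)=\det\bigl((\ad x)^2|_{\ger p_1}\bigr)$. This is a homogeneous polynomial, and since $\ger a$ is purely even,
\[
  \Pi|_{\ger a}=\prod\nolimits_{\lambda\in\Sigma_1^+}\lambda^{2m_{1,\lambda}}\neq0\ .
\]
We work in the algebra $\mathcal A=\C[\ger p][\Pi^{-1}]$, whose elements can be restricted to $\ger a$ and to each $\ger s^\lambda$. Let $v_i$ be a basis of $\ger p_1$, with dual coordinates $\xi_i$, and let $x$ denote the variable in $\ger p_0$. Grade $\mathcal A=\bigoplus_k\mathcal A^k$ by the degree in the $\xi_i$. The Euler field $N=\sum_i\xi_i\partial(v_i)$ acts on $\mathcal A^k$ by the scalar $k$. For $y\in\ger k_1$, we have
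\begin{equation}\label{eq:Ly}
  L_y=\partial([x,y])+\sum\nolimits_i\xi_i\,\partial([v_i,y])\ ,
\end{equation}
where the first term has degree $-1$ and the second has degree $+1$.

Where $\Pi(x)\neq0$, the map $\ad x:\ger k_1\to\ger p_1$ has the right inverse
\[
  \sigma_x=\ad x\circ\bigl((\ad x)^2|_{\ger p_1}\bigr)^{-1}:\ger p_1\to\ger k_1\ ,
\]
whose matrix entries lie in $\mathcal A^0$. Define
\[
  X=\sum\nolimits_{i,j}\xi_i\xi_j\,\partial([v_i,\sigma_xv_j])\ .
\]
This is a derivation of $\mathcal A$ of degree $2$, so it is nilpotent. It does not depend on the basis, and $\sigma_x$ is equivariant under the automorphisms $e^{\ad y}$, $y\in\ger k_0$. Hence $X$ commutes with $\ger k_0$.

Let $y_\alpha$ be a basis of $\ger k_1$, put $L_\alpha=L_{y_\alpha}$, and define $c_\alpha\in\mathcal A^1$ by $\sum_j\xi_j\,\sigma_xv_j=\sum_\alpha c_\alpha y_\alpha$. From \eqref{eq:Ly} and $[x,\sigma_xv_j]=v_j$, we get
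\begin{equation}\label{eq:euler}
  \sum\nolimits_\alpha c_\alpha L_\alpha=N-X\ .
\end{equation}
\end{Par}

\begin{Prop}\label{prop:ext}
Let $r\in\C[\ger a]^W$, and let $q\in\C[\ger p_0]^{\ger k_0}$ be its extension. Then
\[
  F_r=e^{X/2}q
\]
is the unique $\ger k$-invariant element of $\mathcal A$ which restricts to $r$.
\end{Prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:slice}(i) and \eqref{eq:reg}. The function $F=F_r$ is even, is $\ger k_0$-invariant, and restricts to $r$. It remains to show that all $L_\alpha F$ vanish.

Since $X^jq$ has degree $2j$, we have $NF=XF$, so $\sum_\alpha c_\alpha L_\alpha F=0$ by \eqref{eq:euler}. Apply $L_\beta$ to this equation. As $[y_\alpha,y_\beta]\in\ger k_0$, we have $L_\beta L_\alpha F=-L_\alpha L_\beta F$, and as $c_\alpha$ is odd, the result is
\[
  \sum\nolimits_\alpha(L_\beta c_\alpha)\,L_\alpha F+(N-X)L_\beta F=0\ .
\]
Suppose that the $L_\alpha F$ are not all zero. Let $k$ be the lowest degree occurring in any of them, and let $\phi_\alpha$ be the component of $L_\alpha F$ in degree $k$. Note that $k$ is odd. In degree $k$, the last equation reads
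\[
  \sum\nolimits_\alpha P_{\alpha\beta}\,\phi_\alpha+k\,\phi_\beta=0\ ,\qquad P_{\alpha\beta}=\partial([x,y_\beta])c_\alpha\ .
\]
Here $P$ is the matrix of $\sigma_x\circ\ad x$ on $\ger k_1$, so $P^2=P$. Since $k>0$, the matrix $P+k$ is invertible. Thus all $\phi_\alpha$ vanish, a contradiction.
\end{proof}

\subsection{Proof of Theorem (A)}

\begin{Par}
Fix $\lambda\in\Sigma_1$, and write $\C[\ger s^\lambda]=\C[\ger a]\otimes\C[\ger q^\lambda]$. The form $b$ defines an $\ger l^\lambda$-invariant quadratic function on $\ger s^\lambda$, namely $\sum_{i,j}(-1)^{|w_i|}b(w_i,w_j)\eta_i\eta_j$ for a homogeneous basis $w_i$ with dual coordinates $\eta_i$. This function is a sum $\kappa+\omega$, where $\kappa(h)=b(h,h)$ on $\ger a$, and $\omega\in S^2(\ger q^{\lambda*})$ is non-degenerate. Observe that $D_\lambda\kappa=2$.
\end{Par}

\begin{Prop}\label{prop:rankone}
For $r\in\C[\ger a]^W$, we have
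\begin{equation}\label{eq:rankone}
  F_r|_{\ger s^\lambda}=\sum\nolimits_{k\geqslant0}\frac{\omega^k}{2^kk!}\,D_\lambda^kr\ ,
\end{equation}
and the sum is finite. It is a polynomial if and only if $D_\lambda^kr$ is a polynomial for all $k\leqslant n_\lambda$. If $\lambda$ is not singular, this is the case for every $r$.
\end{Prop}

\begin{proof}
Let $R$ be the right hand side. If $\lambda$ is singular, then $\omega$ is a symplectic form in $2n_\lambda$ odd variables, so $\omega^k\neq0$ exactly for $k\leqslant n_\lambda$. If not, then $r$ lies in $\C[\ker\lambda][\lambda^2]$ by \eqref{eq:evenness}. The operator $D_\lambda$ preserves this algebra and lowers degrees, so the $D_\lambda^kr$ are polynomials, and almost all of them vanish. This proves the assertions about $R$.

Since $R|_{\ger a}=r$, the identity \eqref{eq:rankone} will follow from Lemma \ref{lem:slice}(i) and \eqref{eq:reg} once we know that $R$ is $\ger l^\lambda$-invariant. Let $y\in\ger l^\lambda$. If $\eta\in\ger a^*$ vanishes at $A_\lambda$, then $\eta=b(h,\cdot)$ with $h\in\ker\lambda$, and $L_y\eta=0$ because $[h,y]=0$. So there is a linear form $\ell$ on $\ger s^\lambda$ with $L_y\eta=\eta(A_\lambda)\ell$ for all $\eta\in\ger a^*$. It follows that $L_yf=\ell\lambda\,D_\lambda f$ for all $f\in\C(\ger a)$. In particular, $L_y\omega=-L_y\kappa=-2\ell\lambda$. Hence
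\[
  L_yR=\ell\lambda\sum_{k\geqslant0}\frac{\omega^k}{2^kk!}\,D_\lambda^{k+1}r
  -\ell\lambda\sum_{k\geqslant1}\frac{\omega^{k-1}}{2^{k-1}(k-1)!}\,D_\lambda^kr=0\ .\qedhere
\]
\end{proof}

\begin{Par}\label{par:radial}
The \emph{radial part} of $d\in S(\ger q_1^\lambda)$ is the differential operator $D$ on $\ger a$, with rational coefficients, such that
\begin{equation}\label{eq:radial}
  (\partial(d)F_r)|_{\ger a}=Dr\qquad\text{for all }r\in\C[\ger a]^W\ .
\end{equation}
There is at most one such operator, since $\C[\ger a]^W$ contains local coordinates at a generic point. By \eqref{eq:rankone}, it exists and equals $\sum_k(\partial(d)\omega^k)(0)\,D_\lambda^k/(2^kk!)$. Consequently, for any non-degenerate subspace $U\subset\ger q_1^\lambda$, the radial parts of the elements of $S(U)$ form the span of the $D_\lambda^k$ with $2k\leqslant\dim U$. For $U=\ger q_1^\lambda$, this is the description of $\mathcal R_\lambda$ in Theorem (A).
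\end{Par}

\begin{proof}[Proof of Theorem (A)]
Let $F\in\C[\ger p]^{\ger k}$. Then $r=F|_{\ger a}$ is $W$-invariant by \ref{par:even}, and $F=F_r$ by Proposition \ref{prop:ext}. So restriction is injective, and its image consists of those $r\in\C[\ger a]^W$ for which $F_r$ is a polynomial. By Proposition \ref{prop:rankone} and \ref{par:radial}, the conditions of the theorem say precisely that $F_r|_{\ger s^\lambda}$ is a polynomial for every $\lambda\in\Sigma_1$. Thus they are necessary.

Conversely, assume that they hold, and let $e$ be the denominator of $F_r$. It divides a power of $\Pi$. Hence it is homogeneous, and $e|_{\ger a}$ is a non-zero constant times a product of $\deg e$ odd roots. Suppose that $\deg e>0$, and let $\lambda$ be one of these roots. Choose $h\in\ker\lambda$ at which no root outside $\C\lambda$ vanishes. By \eqref{eq:subreg} and Lemma \ref{lem:slice}(ii), $F_r$ is regular at $h$. This contradicts $e(h)=0$. Therefore $e$ is constant, and $F_r$ is a polynomial.
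\end{proof}

\subsection{Proof of Theorem (B)}

\begin{Lem}\label{lem:mult}
If $\lambda$ is singular and $\lambda(A_\lambda)\neq0$, then $\Sigma\cap\C\lambda=\{\pm\lambda\}$, so that $2n_\lambda=m_{1,\lambda}$.
\end{Lem}

\begin{proof}
Choose $u\in\ger g^\lambda$ and $v\in\ger g^{-\lambda}$ with $b(u,v)=1$. The element $[u,v]-[\theta u,\theta v]$ lies in $\ger z_{\ger p}(\ger a)=\ger a$, and pairing it with $\ger a$ shows that it equals $2A_\lambda$. If $\mu\neq\pm\lambda$ were a root in $\C\lambda$, then $[\ger g^{\pm\lambda},\ger g^\mu]\subset\ger g_0^{\mu\pm\lambda}=0$. So $A_\lambda$ would centralise $\ger g^\mu$, although $\mu(A_\lambda)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem (B)]
Put $c=\lambda(A_\lambda)$. If $c=0$, then $\partial(A_\lambda)$ commutes with multiplication by $\lambda$, so $D_\lambda^k=\lambda^{-k}\partial(A_\lambda)^k$. This gives the first condition.

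If $c\neq0$, write $r=\sum_ja_j\lambda^j$ with $a_j\in\C[\ker\lambda]$. Then $\partial(A_\lambda)^jr|_{\ker\lambda}=j!\,c^ja_j$, and
\[
  D_\lambda^kr=c^k\sum\nolimits_jj(j-2)\dotsm(j-2k+2)\,a_j\lambda^{j-2k}\ .
\]
For $j<2k$, the numerical factor vanishes exactly when $j$ is even. So the $D_\lambda^kr$, $k\leqslant n_\lambda$, are polynomials if and only if $a_j=0$ for all odd $j<2n_\lambda$. For singular $\lambda$, this is the second condition, by Lemma \ref{lem:mult}. For non-singular $\lambda$, both conditions hold automatically, by \eqref{eq:evenness}.
\end{proof}

\begin{Rem}\label{rem:compare}
The operators in Theorem (A) of \cite{AHZ} are attached to the elements $d\in S(\ger p_1^\lambda)$. They are obtained by subtracting from the functional $F\mapsto(\partial(d)F)(h)$ functionals of the form $F\mapsto(\partial(d')L_yF)(h)$, so they satisfy \eqref{eq:radial}. By \ref{par:radial} with $U=\ger p_1^\lambda$, they form the span of the $D_\lambda^k$ with $k\leqslant\frac12m_{1,\lambda}$. Non-singular roots impose no condition, and Lemma \ref{lem:mult} covers the anisotropic singular roots. Hence, unless two distinct positive isotropic roots are proportional, our theorems give exactly Theorems (A) and (B) of \cite{AHZ}.
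\end{Rem}

\section{Examples}

\subsection{Proportional isotropic roots}\label{sec:prop}

\begin{Par}
Let $\ger f$ be the Lie superalgebra with even basis $T,Z$ and odd basis $u_1,u_2,w_1,w_2$, whose non-zero brackets are, up to symmetry,
\[
  [T,u_j]=ju_j\ ,\qquad[T,w_j]=-jw_j\ ,\qquad[u_j,w_j]=jZ\qquad(j=1,2)\ .
\]
Its centre is $\C Z$, and $\ger f_0$ is reductive in $\ger f$. It carries the invariant form whose non-zero values are, up to supersymmetry, $B(T,Z)=B(u_j,w_j)=1$. Hence $\ger g=\ger f\oplus\ger f$, with the flip involution and $b=\frac12(B\oplus B)$, satisfies all the hypotheses of \cite{AHZ}.

Identify $\ger p$ with $\ger f$ and $\ger a$ with $\ger f_0=\{sT+tZ\}$. Then $W=1$, and the positive roots are $s$ and $2s$. Both are isotropic of odd multiplicity $2$, so $n_s=2$, and $D_s=D_{2s}=s^{-1}\partial/\partial t$. The polynomial $r=st^2$ has $D_sr=2t$, so it satisfies the conditions of \cite{AHZ}. But $D_s^2r=2/s$, so it is not the restriction of an invariant polynomial.

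This can also be seen directly. The functions $s$ and $2st+\omega$ are invariant, so the only invariant rational extension of $r$ is
\[
  \frac{(2st+\omega)^2}{4s}=st^2+t\omega+\frac{\omega^2}{4s}\ ,
\]
and $\omega^2\neq0$ because there are four odd variables.
\end{Par}

\subsection{The case $\ger g=\ger{osp}(2|2n,\C)$, $\ger k_0=\ger{sp}(2n,\C)$}

\begin{Par}
For this pair, studied in \cite[\S4.2]{AHZ}, $\ger a=\ger p_0$ is a line, $W=1$, and $\Sigma=\{\pm\lambda\}$, with $m_{1,\lambda}=2n$ and $c=\lambda(A_\lambda)\neq0$. Here $\ger s^\lambda=\ger p$, and \eqref{eq:rankone} gives the invariant extension of $\lambda^j$ as the binomial series
\[
  \lambda^j\bigl(1+c\,\omega\lambda^{-2}\bigr)^{j/2}\ .
\]
Since $\omega^n\neq0=\omega^{n+1}$, this is a polynomial exactly when $j$ is even or $j>2n$. Thus $I(\ger a^*)=\C[\lambda^2,\lambda^{2n+1}]$, the coordinate ring of the singular curve found in \cite{AHZ}.
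\end{Par}

\begin{thebibliography}{RSSS26}

\bibitem[All12]{All}
A.~Alldridge, The Harish-Chandra isomorphism for reductive symmetric superpairs, \emph{Transform. Groups} 17 (2012), 889--919.

\bibitem[AHZ10]{AHZ}
A.~Alldridge, J.~Hilgert and M.~R.~Zirnbauer, Chevalley's restriction theorem for reductive symmetric superpairs, \emph{J. Algebra} 323 (2010), 1159--1185. Our references are to arXiv:0812.3530.

\bibitem[Ber87]{Ber}
F.~A.~Berezin, \emph{Introduction to Superanalysis}, Reidel, Dordrecht, 1987.

\bibitem[Gor04]{Gor}
M.~Gorelik, The Kac construction of the centre of $U(\ger g)$ for Lie superalgebras, \emph{J. Nonlinear Math. Phys.} 11 (2004), 325--349.

\bibitem[Hel84]{Hel}
S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, Orlando, 1984.

\bibitem[Kac77]{Kac77}
V.~G.~Kac, Characters of typical representations of classical Lie superalgebras, \emph{Comm. Algebra} 5 (1977), 889--897.

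\bibitem[Kac84]{Kac84}
V.~G.~Kac, Laplace operators of infinite-dimensional Lie algebras and theta functions, \emph{Proc. Nat. Acad. Sci. U.S.A.} 81 (1984), 645--647.

\bibitem[KR71]{KR}
B.~Kostant and S.~Rallis, Orbits and representations associated with symmetric spaces, \emph{Amer. J. Math.} 93 (1971), 753--809.

\bibitem[LR79]{LR}
D.~Luna and R.~W.~Richardson, A generalization of the Chevalley restriction theorem, \emph{Duke Math. J.} 46 (1979), 487--496.

\bibitem[RSS24]{RSS}
S.~Reif, S.~Sahi and V.~Serganova, Restriction theorems and root systems for symmetric superspaces, arXiv:2401.04652.

\bibitem[RSSS26]{RSSS}
S.~Reif, S.~Sahi, V.~Serganova and A.~Sherman, The Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions, arXiv:2606.11407.

\bibitem[Ser99]{Ser}
A.~Sergeev, The invariant polynomials on simple Lie superalgebras, \emph{Represent. Theory} 3 (1999), 250--280; arXiv:math/9810111.

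\bibitem[Zir96]{Zir}
M.~R.~Zirnbauer, Riemannian symmetric superspaces and their origin in random-matrix theory, \emph{J. Math. Phys.} 37 (1996), 4986--5018.

\end{thebibliography}

\end{document}
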